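\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Cov}{\operatorname{Cov}}
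\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step (#1):}}

\title{A sharp transfer principle for McKean--Vlasov SDEs,\\ and a gradient SDE that does not synchronise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transfer principle of Gess, Gvalani and Hu for synchronisation of McKean--Vlasov SDEs is turned into an equivalence. The two-point motion converges to the diagonal throughout the basin of an equilibrium if and only if the statistical equilibrium of the frozen SDE is a Dirac mass. No rate of convergence, mixing estimate or moment bound is assumed. For non-degenerate noise, this is also equivalent to conditional weak synchronisation from every starting point.

The principle is applied to the ensemble Kalman sampler with non-Gaussian targets. The sampler synchronises for all admissible targets in dimension one and for log-concave ones in every dimension, but it can fail to do so in every dimension $d\ge2$. The failure comes from a smooth confining potential on $\RR^2$ whose gradient SDE with additive noise has a positive top Lyapunov exponent. For every admissible target, synchronisation is restored by an explicit change of the noise frame that leaves the one-point dynamics unchanged.
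\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A stochastic flow synchronises weakly if all its trajectories, driven by one realisation of the noise, are attracted in probability by a single random point \cite{FGS17}. In sampling, this property makes the common-noise coupling of two copies of a sampler asymptotically diagonal. Gess, Gvalani and Hu \cite{GGH26} recently studied it for the McKean--Vlasov system
\begin{subequations}\label{eq:MV}
\begin{align}
\dd Y_t&=b(Y_t,\mu_t)\,\dd t+\sigma(Y_t,\mu_t)\,\dd W_t, & Y_0&=y,\label{eq:MVSDE}\\
\partial_t\mu_t&=-\nabla\cdot\big(b(\cdot,\mu_t)\mu_t\big)+\tfrac12D^2:\big(\sigma\sigma^T(\cdot,\mu_t)\mu_t\big), & \mu_0&=\mu.\label{eq:MVPDE}
\end{align}
\end{subequations}
If $\mu_t$ tends to an equilibrium $\mu^\infty$, they compare \eqref{eq:MVSDE} with the frozen SDE
\begin{equation}\label{eq:frozen}
\dd X_t=b(X_t,\mu^\infty)\,\dd t+\sigma(X_t,\mu^\infty)\,\dd W_t .
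\end{equation}
Their transfer principle \cite[Theorem 4.4, Proposition 4.5, Theorem 4.9]{GGH26} carries synchronisation from \eqref{eq:frozen} to \eqref{eq:MV} under four hypotheses:
\begin{enumerate}[(H1),itemsep=0pt]
\item $\mu_t\to\mu^\infty$ exponentially fast in $\cW_2$, for every initial law;
\item the frozen semigroup is strongly mixing, and Lipschitz for a weak metric uniformly in time;
\item $b$ and $\sigma\sigma^T$ are locally Lipschitz in the measure;
\item $\sup_t\EE|Y_t|<\infty$ for every $(y,\mu)$.
\end{enumerate}
They deduce that the ensemble Kalman sampler synchronises when its target is Gaussian.

This paper has two aims. The first is to find the exact form of the transfer principle. The second is to decide whether the ensemble Kalman sampler synchronises for every target. The first reduces the second to a question about gradient SDEs, so we describe the results in that order.

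\paragraph{McKean--Vlasov equations.}
We assume only that the coefficients are continuous, and Lipschitz in space. Let $\cB$ be the set of initial laws for which $\mu_t\to\mu^\infty$, at whatever speed. Theorem \ref{thm:transfer} states that the following are equivalent:
\begin{enumerate}[(a),itemsep=0pt]
\item the statistical equilibrium of \eqref{eq:frozen} is almost surely a Dirac mass;
\item any two solutions of the McKean--Vlasov SDE with the same noise and initial laws in $\cB$ converge jointly in law to the diagonal coupling $\mu^\infty_\Delta$.
\end{enumerate}
None of (H1)--(H4) is needed, the noise may be degenerate, and there may be several equilibria. If $\sigma\sigma^T$ is pointwise positive definite, then (a) and (b) are also equivalent to conditional weak synchronisation on all of $\RR^d\times\cB$. For degenerate noise and a locally uniformly mixing frozen SDE, a deterministic starting point is attracted exactly when its laws are tight (Proposition \ref{prop:E0}). This condition cannot be dropped (Remark \ref{rem:tight}).

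\paragraph{Gradient SDEs.}
For a target proportional to $\e^{-V}$, the frozen ensemble Kalman sampler is, after a linear change of variables, a Langevin equation
\begin{equation}\label{eq:langevin}
\dd X_t=-\nabla V(X_t)\,\dd t+\sqrt2\,\dd W_t .
\end{equation}
The Lyapunov exponents of \eqref{eq:langevin} add up to $-\int|\nabla V|^2\,\dd\mu^\infty<0$. The top exponent is known to be negative in dimension one and in several other cases \cite{FGS17}. To the best of our knowledge, it has remained open whether \eqref{eq:langevin} always synchronises.

Theorem \ref{thm:chaos} shows that it does not. There is a smooth potential on $\RR^2$, uniformly convex outside a compact set, for which $\ltop>0$ and no two distinct trajectories approach each other in probability. Dimension two is the smallest possible. The potential is a wide flat well containing many copies of one radial bump. Each bump is a steep obstacle surrounded by a weakly attracting ring. The obstacle is designed so that its contribution to the exponent vanishes in the limit of infinite steepness, and the ring then makes the contribution positive.

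\subsection{Relevance to Richardson--Romberg extrapolation in sampling}

Richardson--Romberg extrapolation combines two discretisations of a diffusion that share their noise. Lemaire, Pag\`es and Panloup \cite{LPP15} showed that the asymptotic variance depends on the invariant law of the two-point motion, and that it is not increased when this law is diagonal. Property (b) is the corresponding requirement for a nonlinear sampler.

Theorem \ref{thm:EKS} examines it for the ensemble Kalman sampler, for potentials with bounded Hessian and quadratic growth. The property holds if $d=1$ or $V$ is convex. In each dimension $d\geq2$ it fails for some $V$. For every $V$, it holds once the noise is multiplied by an explicit oscillating $d\times4d$ matrix, which changes the coupling but not the law of the sampler. Our results are qualitative: we prove no rate of synchronisation and no central limit theorem for the discretised scheme.

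\subsection{Overview of the existing literature}

\paragraph{Literature on synchronisation by noise.}
General criteria are given in \cite{Bax91,FGS17,GGH26}. For gradient SDEs, \cite{FGS17} derives weak synchronisation from $\ltop<0$ under mild conditions on $V$. It verifies this sign for small noise with non-degenerate minima and for a class of radial potentials. Further non-convex examples are treated in \cite{LPP15}, and systems of SPDEs in \cite{GT24}. Positive exponents were known for gradient drifts with \emph{degenerate} noise \cite{Vor16}. The freedom to choose the noise frame is stressed in \cite[Section 3.3]{GGH26}, where a trigonometric frame is used in a one-dimensional example. Proposition \ref{prop:positive}(ii) extends that idea to all dimensions, by the pseudo-scale function method of \cite{LPP15}.

\paragraph{Literature on reflected Brownian motion.}
Our construction is guided by Burdzy, Chen and Jones \cite{BCJ06}. They found that the Lyapunov exponent of synchronously coupled reflected Brownian motions vanishes for the exterior of a disc. They also proposed to look for non-coalescence in domains with many distant holes. Non-coalescence outside a small ball in a three-dimensional torus was proved by Burdzy, Chen and Pal \cite{BCP13}. We use no result from these papers. Since our example needs the attracting ring, it does not answer their question about planar domains.

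\paragraph{Literature on McKean--Vlasov SDEs and sampling.}
Random dynamical systems for \eqref{eq:MV} were constructed in \cite{GGH25}, and the freezing strategy is that of \cite{GGH26}. The ensemble Kalman sampler was introduced in \cite{GHLS20}. See \cite{GGH25,HLS26} for its well-posedness and \cite{BEHMS25} for convergence to Gaussian targets. For general targets, Tan and Chen \cite{TC26} prove that the covariance stays uniformly positive definite, and obtain exponential convergence under a logarithmic Sobolev or Poincar\'e inequality. We need only a qualitative statement of this kind, without a functional inequality, and prove it in Proposition \ref{prop:EKSconv}.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects the prerequisites. Section \ref{sec:gradient} treats gradient SDEs, first the counterexample and then the positive results. Section \ref{sec:MV} proves the transfer principle and applies it to the ensemble Kalman sampler. Section \ref{sec:gradient} is used there only in the application.

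\section{Preliminaries}\label{sec:prelim}

We write $\cP_2(\RR^d)$ for the probability measures with finite second moment, equipped with the Wasserstein distance $\cW_2$, and $\cP_{2,+}(\RR^d)$ for those with positive definite covariance. The image of $\mu$ under $x\mapsto(x,x)$ is $\mu_\Delta$. The total variation norm is $\|\cdot\|_{\mathrm{TV}}$. The two-sided Brownian motion $W$ is defined on the Wiener space $(\Omega,\mathcal F,\PP)$ with shifts $\theta_t$. Random initial values are always independent of $W$.

An autonomous SDE with Lipschitz coefficients generates a white-noise random dynamical system (RDS) of homeomorphisms $\varphi_t(\omega)$; see \cite{Kun90} and \cite[Section 2.3]{Arn98}. Let $\mu^\infty$ be an invariant probability measure. The weak limit
\begin{equation}\label{eq:stateq}
\nu_\omega=\lim_{t\to\infty}\varphi_t(\theta_{-t}\omega)\mu^\infty
\end{equation}
exists almost surely along every sequence of times, and does not depend on the sequence. It satisfies $\varphi_t(\omega)\nu_\omega=\nu_{\theta_t\omega}$ and $\EE\nu_\omega=\mu^\infty$; see \cite{Cra91} and \cite[Section 1.2]{FGS17}. It is called the \emph{statistical equilibrium}.

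By \eqref{eq:stateq}, the law of the two-point motion started from $\mu^\infty\otimes\mu^\infty$ converges weakly to
\[
\mu^{(2)}:=\EE[\nu_\omega\otimes\nu_\omega].
\]
Hence $\mu^{(2)}$ is invariant for the two-point motion, both its marginals are $\mu^\infty$, and
\begin{equation}\label{eq:dirac}
\mu^{(2)}=\mu^\infty_\Delta\quad\Longleftrightarrow\quad\nu_\omega\text{ is almost surely a Dirac mass}.
\end{equation}

\begin{definition}[Weak synchronisation]
Consider an RDS $\varphi$ on a metric space $E$. A random set $A$ \emph{attracts} $x\in E$ if $\dist(\varphi_t(\omega)x,A(\theta_t\omega))\to0$ in probability. It is \emph{invariant} if $\varphi_t(\omega)A(\omega)=A(\theta_t\omega)$ almost surely for each $t$. \emph{Conditional weak synchronisation} occurs on $M\subset E$ if an invariant random singleton attracts every point of $M$. If $M=E$, we speak of \emph{weak synchronisation}.
\end{definition}

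Since $\theta_t$ preserves $\PP$, this agrees with the pullback formulation in \cite{GGH26}. Weak synchronisation of an SDE implies that $\varphi_t(x)-\varphi_t(x')\to0$ in probability for all $x,x'$, and therefore that $\mu^{(2)}=\mu^\infty_\Delta$.

The next lemma will replace (H2) and (H4). Its first step is the coupling by change of measure of \cite{ATW06,Wan11}.

\begin{lemma}[Loss of memory]\label{lem:memory}
Let $b_t(x)$ and $\sigma_t(x)$ be continuous on $[0,\infty)\times\RR^d$, Lipschitz in $x$ uniformly in $t$, and bounded at $x=0$. Assume that for each $R$ there is $c_R>0$ such that $\sigma_t\sigma_t^T(x)\ge c_RI$ for $|x|\le R$ and all $t$. Let $P_{s,t}$ be the transition kernels of $\dd X=b_t(X)\,\dd t+\sigma_t(X)\,\dd W$. If $(\lambda P_{0,t})_{t\ge0}$ is tight for one probability measure $\lambda$, then for every probability measure $\lambda'$,
\[
\|\lambda'P_{0,t}-\lambda P_{0,t}\|_{\mathrm{TV}}\longrightarrow0 .
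\]
\end{lemma}

\begin{proof}
\step{i} We show that for each $R$ there is $\vartheta_R>0$ such that, for $s\ge0$ and $|x|,|x'|\le R$,
\begin{equation}\label{eq:overlap}
P_{s,s+1}(x,\cdot)\ll P_{s,s+1}(x',\cdot),\qquad
\|P_{s,s+1}(x,\cdot)-P_{s,s+1}(x',\cdot)\|_{\mathrm{TV}}\le2(1-\vartheta_R).
\end{equation}
The hypotheses are uniform in time, so take $s=0$. Let $X$ be the solution from $x$. On $[0,1)$, let $X'$ start from $x'$ and solve the SDE with the additional drift $g_t=(X_t-X'_t)/(1-t)$. By It\^o's formula,
\[
\frac{\dd}{\dd t}\EE|X_t-X'_t|^2\le\Big(C-\frac2{1-t}\Big)\EE|X_t-X'_t|^2,
\]
so $\EE|g_t|^2\le C_R$. The usual moment estimate gives $\EE\sup_{t<1}|X'_t|^2\le C_R$, and $X'$ extends continuously to $t=1$ with $X'_1=X_1$.

Put $h_t=\sigma_t^T(\sigma_t\sigma_t^T)^{-1}(X'_t)g_t$. By Chebyshev's inequality, for each $\alpha>0$ there is $K=K(R,\alpha)$ such that $G=\{\int_0^1|h|^2\dd t<K\}$ has probability at least $1-\alpha$. Let $\tau\le1$ be the first time at which $\int_0^t|h|^2$ reaches $K$, with $\tau=1$ on $G$, and let
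\[
\mathcal E=\exp\Big(-\int_0^\tau h\cdot\dd W-\frac12\int_0^\tau|h|^2\dd t\Big).
\]
Under $\mathcal E\,\dd\PP$, the process $W+\int_0^{\cdot\wedge\tau}h\,\dd t$ is a Brownian motion. The solution from $x'$ that it drives coincides with $X'$ on $G$. Thus
\[
P_{0,1}(x',A)\ge\EE\big[\mathcal E\,\mathbf 1_G\,\mathbf 1_A(X_1)\big]\qquad\text{for all Borel sets }A.
\]
Since $\mathcal E>0$ and $\alpha$ is arbitrary, absolute continuity follows. Now take $\alpha=1/4$. As $\EE\,\mathcal E^{-1}\le\e^K$, the event $G'=G\cap\{\mathcal E\ge\e^{-K}/4\}$ has probability at least $1/2$. Both kernels dominate $\frac14\e^{-K}\PP(G',X_1\in\cdot)$, which gives \eqref{eq:overlap} with $\vartheta_R=\e^{-K}/8$.

\step{ii} By \eqref{eq:overlap}, $\lambda'P_{0,1}\ll\lambda P_{0,1}$. So $\lambda'P_{0,1}$ is bounded by a multiple of $\lambda P_{0,1}$ plus a measure of arbitrarily small mass. This bound is preserved by $P_{1,t}$, so $(\lambda'P_{0,t})_{t\ge1}$ is tight.

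Let $a_n$ be the common mass of the positive and negative parts of $\lambda'P_{0,n}-\lambda P_{0,n}$. Suppose that $a_n\ge a>0$ for all $n$. By tightness there is $R$ such that, for all $n\geq1$, both parts give mass at least $a/2$ to $B(0,R)$. Then \eqref{eq:overlap} yields $a_{n+1}\le a_n-\vartheta_Ra/2$ for all $n\geq 1$, which is impossible. Since the total variation distance is non-increasing in time, it tends to zero.
\end{proof}

In particular, an autonomous SDE with Lipschitz coefficients and $\sigma\sigma^T\succ0$ has at most one invariant probability measure, and converges to it from every initial law.

\section{Weak synchronisation for gradient SDEs}\label{sec:gradient}

In this section $\varphi$ is the RDS of \eqref{eq:langevin} and $\dd\mu^\infty=Z^{-1}\e^{-V}\dd x$. The top Lyapunov exponent is
\[
\ltop=\lim_{t\to\infty}\frac1t\int\EE\log\|D\varphi_t(x)\|\,\dd\mu^\infty(x).
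\]

\subsection{Main result}

\begin{theorem}\label{thm:chaos}
There is a potential $V\in C^\infty(\RR^2)$ with bounded second and third derivatives, uniformly convex outside a compact set and invariant under rotation by $\pi/2$, such that
\begin{enumerate}[\upshape(i),itemsep=0pt]
\item $\ltop>0$;
\item for no pair $x\ne x'$ does $\varphi_t(x)-\varphi_t(x')$ tend to $0$ in probability.
\end{enumerate}
Consequently, for every $d\ge2$, the potential $V(x_1,x_2)+\frac12\sum_{i\ge3}x_i^2$ on $\RR^d$ has $\ltop>0$, and weak synchronisation fails for it.
\end{theorem}

The last assertion is immediate because the equation decouples. We therefore work in the plane until Section \ref{sec:positive}.

\subsection{Lyapunov exponent and the projective process}

A tangent vector evolves by $\dot h=-D^2V(X_t)h$. Write its direction as $v=(\cos\alpha,\sin\alpha)$, and let $v^\perp=(-\sin\alpha,\cos\alpha)$. The generator of $(X_t,v_t)$ and the growth rate of $\log|h|$ are
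\[
\cL=\Delta_x-\nabla V\cdot\nabla_x-\langle D^2V\,v,v^\perp\rangle\,\partial_\alpha,
\qquad q(x,v)=-\langle D^2V(x)v,v\rangle .
\]
We call a probability measure $F$ on $\RR^2\times\mathbb S^1$ \emph{stationary} if its first marginal is $\mu^\infty$ and $\int\cL\Phi\,\dd F=0$ for all $\Phi\in C_c^\infty(\RR^2\times\mathbb S^1)$. The following is a variant of the Furstenberg--Khasminskii formula.

\begin{lemma}\label{lem:FK}
Let $V$ be smooth with bounded second and third derivatives, and let $\e^{-V}$ be integrable. If $\int q\,\dd F>0$ for every stationary $F$, then \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:chaos} hold.
\end{lemma}

\begin{proof}
Let $x\ne x'$, $X_t=\varphi_t(x)$ and $h_t=\varphi_t(x')-\varphi_t(x)$. Then
\[
\dot h_t=-H_th_t,\qquad H_t=\int_0^1D^2V(X_t+\tau h_t)\,\dd\tau,
\]
so $\big|\log|h_t|\big|\le C(1+t)$. Suppose that $h_t\to0$ in probability. Then $\EE\|H_t-D^2V(X_t)\|\to0$. By Lemma \ref{lem:memory}, the first marginal of
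\[
F_T=\frac1T\int_0^T\Law\big(X_t,h_t/|h_t|\big)\,\dd t
\]
tends to $\mu^\infty$. Hence $F_T$ has a weak limit $F$ along some sequence $T_j\to\infty$. It\^o's formula for $\Phi(X_t,h_t/|h_t|)$ shows that $F$ is stationary. Moreover,
\[
\int q\,\dd F=\lim_j\frac{\EE\log|h_{T_j}|}{T_j}\le\limsup_j\frac{C(1+T_j)}{T_j}\,\PP(|h_{T_j}|>1)=0 .
\]
This contradiction proves (ii). For (i), take $X_0\sim\mu^\infty$ and $h_t=D\varphi_t(X_0)v_0$ for a unit vector $v_0$. Now $H_t=D^2V(X_t)$, and the same argument gives a stationary $F$ with $\ltop\ge\int q\,\dd F>0$.
\end{proof}

\subsection{Radial bumps and a variational lower bound}

Let $V_0\in C_c^\infty(\RR^2)$ be radial. We regard it as a function of $s=\log|x|$, denote derivatives in $s$ by primes, and set
\[
p=V_0',\qquad k=p'-2p,\qquad\rho=\e^{-V_0},\qquad\langle f,g\rangle=\int_\RR fg\,\rho\,\dd s,\qquad\|f\|^2=\langle f,f\rangle .
\]
The functions $p$ and $k$ vanish for large $s$ and are $O(\e^{2s})$ as $s\to-\infty$. The weight $\rho$ is bounded above and below. For $n\ge1$, let
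\[
A_nf=-\tfrac1n(f''-pf')+4nf=-\tfrac1{n\rho}(\rho f')'+4nf .
\]
On $H^2(\RR)$ this operator is symmetric for $\langle\cdot,\cdot\rangle$, and $\langle A_nf,f\rangle\ge4n\|f\|^2$.

\begin{definition}[Moment sequence]
A \emph{moment sequence} on an open interval is a family of real functions $(N_n)_{n\ge0}$ with $N_0=1$ and $|N_n|\le1$ that solves, in distributions,
\begin{equation}\label{eq:moments}
A_nN_n=\tfrac k2\,(N_{n-1}-N_{n+1}),\qquad n\ge1 .
\end{equation}
For any sequence $N$ with bounded $N_1$, defined on the support of $p$, we put
\[
\Gamma(N)=-\int\Big[\tfrac k2(1-N_1)+p\Big]\rho\,\dd s .
\]
\end{definition}

By \eqref{eq:moments}, $(\rho N_n')'$ is bounded. Since $N_n$ is bounded too, $N_n'$ and $N_n''$ are bounded on each unit subinterval by a constant depending only on $n$ and $V_0$.

\begin{lemma}\label{lem:reduction}
Let $\supp V_0\subset B(0,R)$, and suppose that $V=V_0(\cdot-x_0)$ on $B(x_0,R)$. For every stationary $F$ there is a moment sequence $N$ on $(-\infty,\log R)$ such that
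\[
\int_{B(x_0,R)\times\mathbb S^1}q\,\dd F=\frac{2\pi}Z\,\Gamma(N).
\]
\end{lemma}

\begin{proof}
Write $x=x_0+\e^s(\cos\beta,\sin\beta)$, and let $\psi=\alpha-\beta-\pi/2$ be the angle of $v$ from the tangential direction. The radial and tangential eigenvalues of $D^2V$ are $\e^{-2s}(k+p)$ and $\e^{-2s}p$. Hence
\[
q=-\e^{-2s}(k\sin^2\psi+p),\qquad\langle D^2Vv,v^\perp\rangle=\tfrac12\e^{-2s}k\sin2\psi .
\]
For $\chi\in C_c^\infty((-\infty,\log R))$, this gives
\[
\e^{2s}\cL\big[\chi(s)\cos2n\psi\big]=-n(A_n\chi)\cos2n\psi+\tfrac{nk}2\,\chi\,\big(\cos(2n-2)\psi-\cos(2n+2)\psi\big).
\]
Under $F$, the variable $s$ has density $2\pi Z^{-1}\rho\,\e^{2s}$ on $(-\infty,\log R)$. Let $N_n(s)$ be the conditional expectation of $\cos2n\psi$ given $s$. Integrating the last display against $F$ gives \eqref{eq:moments}, and integrating $q$ gives the stated formula.
\end{proof}

We cannot solve \eqref{eq:moments} for the bump that we need. However, the coupling between modes is skew-symmetric, and the substitution $N_n\mapsto(-1)^nN_n$ turns the system into its adjoint. These two facts bound $\Gamma$ in terms of any approximate solution. The error is quadratic, and its constant does not depend on the size of $k$.

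\begin{lemma}[Variational lower bound]\label{lem:variational}
Let $m\in H^2(\RR)$ with $\sup|m|<1$. Put $T_n=m^n$ for $n\geq0$, and
\[
r_n=A_nT_n-\tfrac k2(T_{n-1}-T_{n+1}),\qquad n\ge1 .
\]
Assume that $\sum_n\|r_n\|^2/n<\infty$. Then every moment sequence $N$ on $\RR$ satisfies
\begin{equation}\label{eq:variational}
\Gamma(N)\ge\Gamma(T)+\sum_{n\ge1}(-1)^n\langle r_n,T_n\rangle-\sum_{n\ge1}\frac{\|r_n\|^2}{4n}.
\end{equation}
\end{lemma}

\begin{proof}
For $n\geq1$, the function $N_n''-4n^2N_n=pN_n'-\frac{nk}2(N_{n-1}-N_{n+1})$ lies in $L^2\cap L^\infty$. Since $N_n$ is bounded, it is the convolution of this function with $-\e^{-2n|s|}/(4n)$. Thus $N_n\in H^2(\RR)$. The differences $D_n=N_n-T_n$ satisfy $D_0=0$, $|D_n|\le2$ and
\begin{equation}\label{eq:Dn}
A_nD_n=\tfrac k2(D_{n-1}-D_{n+1})-r_n .
\end{equation}

\step{i} Test \eqref{eq:Dn} with $D_n$ and sum over $1\le n\le J$. The coupling terms telescope, so
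\[
\sum_{n\le J}4n\|D_n\|^2\le\tfrac12\big|\langle kD_J,D_{J+1}\rangle\big|+\sum_{n\le J}|\langle r_n,D_n\rangle| .
\]
The first term on the right is at most $2\int|k|\rho\,\dd s$. Also $|\langle r_n,D_n\rangle|\le2n\|D_n\|^2+\|r_n\|^2/(8n)$. Hence $\sum n\|D_n\|^2<\infty$. As $k$ is bounded, the first term then tends to $0$ as $J\to\infty$. We obtain $\sum4n\|D_n\|^2\le\sum\|r_n\|^2/(4n)$, and therefore
\begin{equation}\label{eq:energy}
\sum_{n\ge1}|\langle r_n,D_n\rangle|\le\sum_{n\ge1}\frac{\|r_n\|^2}{4n}.
\end{equation}

\step{ii} Let $w_n=D_nT_{n+1}-D_{n+1}T_n$. By the symmetry of $A_n$,
\[
0=\langle A_nD_n,T_n\rangle-\langle D_n,A_nT_n\rangle=\tfrac12\langle k,w_{n-1}+w_n\rangle-\langle r_n,T_n+D_n\rangle .
\]
Multiply by $(-1)^n$ and sum over $n\ge1$. Since $w_0=-D_1$ and $w_n\to0$ uniformly,
\[
\Gamma(N)-\Gamma(T)=\tfrac12\langle k,D_1\rangle=\sum_{n\ge1}(-1)^n\langle r_n,T_n+D_n\rangle .
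\]
Together with \eqref{eq:energy}, this proves \eqref{eq:variational}.
\end{proof}

\subsection{Construction of the potential}

\begin{proposition}[An expanding bump]\label{prop:bump}
There exist $R,\gamma>0$ and a radial $V_0\in C_c^\infty(B(0,R))$ such that $\Gamma(N)\ge\gamma$ for every moment sequence $N$ on $(-\infty,\log R)$.
\end{proposition}

\begin{proof}
Fix a non-negative $u\in C_c^\infty((1,2))$ with $u\not\equiv0$. Let $\eps\in(0,1)$, $\delta\in(0,\frac1{10})$ and $\eta=\delta^3$. Below, positive constants $C,c_0$ depend only on $u$, and $o(1)$ refers to $\delta\to0$, uniformly in $\eps$.

\step{i} \emph{Definition of the bump.} Let $z$ be the convolution of $\delta+|s|$ with an even, non-negative mollifier supported in $[-\eta,\eta]$. Then $z$ is smooth and convex, and $z=\delta+|s|$ for $|s|\ge\eta$. Moreover $z\ge\delta+|s|$, $|z'|\le1$ and $\int z''=2$. Set
\[
m=\e^{-2z},\qquad\kappa=\tanh z=\frac{1-m}{1+m},\qquad
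p_0(s)=-\frac{\e^{2s}}{\kappa(s)}\int_s^\infty\e^{-2\tau}\big(1-\kappa(\tau)^2\big)z''(\tau)\,\dd\tau,
\]
and define
\[
p=p_0+\eps u,\qquad V_0(s)=-\int_s^\infty p(\tau)\,\dd\tau .
\]
The term $p_0$ is the obstacle and $\eps u$ is the attracting ring. We have $p_0\le0$, and $p_0=0$ for $s\ge\eta$. For $s\le-\eta$,
\begin{equation}\label{eq:inner}
p_0(s)=-c\,\e^{2s}\coth(\delta-s),\qquad c\ge2\e^{-2\eta}\cosh^{-2}(\delta+\eta)\ge1 ,
\end{equation}
with a constant $c$. There $m=\e^{-2\delta}|x|^2$, so $p_0/|x|^2$ is a smooth function of $|x|^2$. Hence $V_0\in C_c^\infty(\RR^2)$.

Differentiate $\e^{-2s}\kappa p_0$ and use $\kappa'=(1-\kappa^2)z'$. This gives
\begin{equation}\label{eq:k0}
k_0:=p_0'-2p_0=\frac{1-\kappa^2}\kappa\,(z''-p_0z')=\frac{4m}{1-m^2}\,(z''-p_0z'),
\end{equation}
and $k=k_0+\eps(u'-2u)$.

The weight $\rho(s)=\exp\int_s^\infty p$ satisfies $\rho\le C$ on $\RR$, and $|\rho-1|\le C\eps$ on $[1,2]$. The function $\e^{2s}\coth(-s)$ is not integrable at $0$. By \eqref{eq:inner}, it follows that $\rho(s)=o(1)$ for each $s<0$, and that $\rho(-\infty)=o(1)$. Since $1-\kappa^2\le\cosh^{-2}s$, dominated convergence gives
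\begin{equation}\label{eq:wall}
\rho(-\infty)+\int_{-\infty}^\eta\rho\,(1-\kappa^2)\,\dd s=o(1).
\end{equation}

\step{ii} \emph{The value of $\Gamma(T)$ for $T_n=m^n$.} By \eqref{eq:k0} and $\rho'=-p\rho$,
\[
\tfrac12k_0(1-m)\rho=(1-\kappa)(z''-p_0z')\rho=(1-\kappa)\big[(\rho z')'+\eps u\rho\big].
\]
Here we used that $z'=1$ on $\supp u$. Since $\kappa\to1$ at $\pm\infty$, integration by parts gives
\[
\int(1-\kappa)(\rho z')'=\int\rho z'\kappa'
=\int_{-\infty}^\eta\rho z'^2(1-\kappa^2)+1-\rho(\eta)\kappa(\eta)+\eps\int\rho u\kappa .
\]
We also have $-\int p\rho=1-\rho(-\infty)$. Adding up,
\[
\Gamma(T)=\rho(\eta)\kappa(\eta)-\rho(-\infty)-\int_{-\infty}^\eta\rho z'^2(1-\kappa^2)-\eps\int\rho\Big[u+\tfrac12(u'-2u)(1-m)\Big].
\]
On $\supp u$ we have $m'=-2m$, so the last bracket equals $\frac12\big(u(1-m)\big)'$. The last term is therefore $-\frac12\eps^2\int\rho u^2(1-m)$. By \eqref{eq:wall},
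\begin{equation}\label{eq:GammaT}
\Gamma(T)\ge-C\eps^2-o(1).
\end{equation}

\step{iii} \emph{The residuals.} Since $T_n=\e^{-2nz}$,
\[
A_nT_n=m^n\big[4n(1-z'^2)+2z''-2pz'\big],\qquad\tfrac k2(T_{n-1}-T_{n+1})=m^n\,k\,\frac{1-m^2}{2m}.
\]
By \eqref{eq:k0}, the terms containing $z''$ and $p_0$ cancel in the difference. We are left with
\[
r_n=m^n\big[4n(1-z'^2)-\eps g\big],\qquad g=2u+(u'-2u)\frac{1-m^2}{2m}.
\]
The two parts of $r_n$ are supported in $[-\eta,\eta]$ and in $(1,2)$, respectively.

On $[-\eta,\eta]$ we have $m\le\e^{-2\delta}$. The first part therefore contributes to each of the two sums in \eqref{eq:variational} at most $C\eta\sum_nn\e^{-4n\delta}\le C\eta\delta^{-2}=C\delta$ in absolute value.

On $(1,2)$ we have $m\le\e^{-2}$ and $|g|\le C$. So the second part contributes at most $C\eps^2$ to $\sum\|r_n\|^2/(4n)$. Its contribution to $\sum(-1)^n\langle r_n,T_n\rangle$ is
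\[
\eps\int\rho\,g\,\frac{m^2}{1+m^2}\,\dd s\ge\eps\int g\,\frac{m^2}{1+m^2}\,\dd s-C\eps^2 .
\]
Put $H=m(1-m^2)/(2+2m^2)$. From $m'=-2m$ we get
\[
H'=-\frac{m(1-4m^2-m^4)}{(1+m^2)^2},\qquad H'+2H=\frac{4m^3}{(1+m^2)^2}.
\]
Integrating by parts,
\[
\int g\,\frac{m^2}{1+m^2}=\int\Big[\frac{2m^2u}{1+m^2}+(u'-2u)H\Big]=\int u\,\frac{2m^2(1-m)^2}{(1+m^2)^2}\ge c_0>0 .
\]

\step{iv} \emph{Conclusion.} By Lemma \ref{lem:variational}, \eqref{eq:GammaT} and Step (iii), every moment sequence on $\RR$ satisfies
\[
\Gamma(N)\ge c_0\eps-C\eps^2-o(1).
\]
Choose first $\eps$ and then $\delta$ so small that the right-hand side is at least $2\gamma$ for some $\gamma>0$. This fixes $V_0$.

Suppose that no $R$ has the required property. Then there are moment sequences $N^j$ on $(-\infty,j)$, for all large $j$, with $\Gamma(N^j)<\gamma$. By the derivative bounds noted after \eqref{eq:moments} and a diagonal argument, a subsequence converges locally uniformly, for every $n$, to a moment sequence $N$ on $\RR$. As $k$ is integrable, $\Gamma(N)\le\gamma$. This is a contradiction.
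\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Take $V_0,R,\gamma$ from Proposition \ref{prop:bump}. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $0\le\chi''\le1$, and $\chi''=1$ on $[1,\infty)$. For large $\Lambda$, put
\[
J=\{x\in2R\,\mathbb Z^2:|x|\le\Lambda-R\},\qquad V(x)=\chi(|x|-\Lambda)+\sum_{x_0\in J}V_0(x-x_0).
\]
This potential has the regularity, convexity and symmetry stated in the theorem.

Let $F$ be stationary. The discs $B(x_0,R)$ with $x_0\in J$ are disjoint and contained in $B(0,\Lambda)$. On the rest of $B(0,\Lambda)$ we have $q=0$, and outside it $|q|\le1$. By Lemma \ref{lem:reduction} and Proposition \ref{prop:bump},
\[
Z\int q\,\dd F\ge2\pi\gamma\,|J|-2\pi\int_0^\infty(\Lambda+\tau)\,\e^{-\chi(\tau)}\,\dd\tau .
\]
The first term grows quadratically in $\Lambda$ and the second linearly. For large $\Lambda$ the right-hand side is positive, and Lemma \ref{lem:FK} applies.
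\end{proof}

\subsection{Synchronising realisations}\label{sec:positive}

For $x\in\RR^d$, define the $d\times4d$ matrix $\Theta(x)$ by
\[
(\Theta(x)w)_i=\tfrac1{\sqrt2}\big(w_{i1}\cos x_i+w_{i2}\sin x_i+w_{i3}\cos(\sqrt2x_i)+w_{i4}\sin(\sqrt2x_i)\big).
\]
Since $\Theta\Theta^T=I$, for every $K$ the equation
\begin{equation}\label{eq:framed}
\dd X_t=-\nabla V(X_t)\,\dd t+\sqrt2\,\Theta(KX_t)\,\dd W_t
\end{equation}
has the same generator as \eqref{eq:langevin}. Part (i) below is included for completeness. Its one-dimensional case is classical, and we follow the argument of \cite[Theorem 1]{LPP15}.

\begin{proposition}\label{prop:positive}
Let $V\in C^2(\RR^d)$ and $\mu^\infty\in\cP_2(\RR^d)$. Let $L>0$ be a Lipschitz constant of $\nabla V$ for the $\ell^1$-norm. The statistical equilibrium is almost surely a Dirac mass
\begin{enumerate}[\upshape(i),itemsep=0pt]
\item for \eqref{eq:langevin}, if $d=1$ or $V$ is convex;
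\item for \eqref{eq:framed}, with no further condition on $V$, if $K>d\sqrt{2L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(X,X')$ be the stationary two-point motion with law $\mu^{(2)}$, and let $h=X'-X$. By \eqref{eq:dirac}, we must show that $h=0$.

\emph{Proof of} (i). If $d=1$, the sign of $h$ is constant in time. If $V$ is convex, $|h|$ is non-increasing and stationary, hence constant. Then $\int_0^1\langle D^2V(X+\tau h)h,h\rangle\,\dd\tau=0$. Since $D^2V\succeq0$, this forces $\nabla V(X')=\nabla V(X)$, so $h$ is constant.

In both cases, the restriction of $\mu^{(2)}$ to $\{x'_i>x_i\}$ is invariant. Its two marginals are invariant for \eqref{eq:langevin} and have the same mass, so they coincide by Lemma \ref{lem:memory}. Integrating $x_i'-x_i$ shows that the restriction vanishes. The same holds for $\{x_i'<x_i\}$.

\emph{Proof of} (ii). Suppose that $\PP(h\ne0)>0$. The flow is injective, so we may condition on $h\neq0$ and retain stationarity. The martingale parts of the $h_i$ are orthogonal, with brackets $2D(Kh_i)\,\dd t$, where
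\[
D(\xi)=2-\cos\xi-\cos(\sqrt2\,\xi).
\]
We have $0<D(\xi)\le\frac32\xi^2$ for $\xi\ne0$, and $D(\xi)\ge\xi^2$ for $|\xi|\le1$. Apply It\^o's formula to $(h_i^2+\eps^2)^{1/2}$ and let $\eps\to0$. The upper bound on $D$ shows that no local time appears. Thus $r=\sum_i|h_i|>0$ has drift at most $Lr$, and
\[
\dd\langle r\rangle=2\sum_iD(Kh_i)\,\dd t\ge2g(r)\,\dd t,\qquad g(r):=\min_{r/d\le\xi\le r}D(K\xi).
\]
The function $g$ is continuous and positive on $(0,\infty)$, and $g(r)\ge K^2r^2/d^2$ for $r\le1/K$. Define
\[
f(r)=\int_0^r\exp\Big(-\int_1^\xi\frac{2L\tau}{g(\tau)}\,\dd\tau\Big)\dd\xi .
\]
It is finite because $2Ld^2/K^2<1$. It is increasing and concave, and $gf''=-2Lrf'$. So the drift of $f(r_t)$ is at most $-Lr_tf'(r_t)$. By localisation and stationarity,
\[
T\,\EE[Lr_0f'(r_0)]\le\EE f(r_0)<\infty\qquad\text{for all }T>0 .
\]
This is impossible, since $r_0f'(r_0)>0$.
\end{proof}

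\section{Weak synchronisation for McKean--Vlasov systems}\label{sec:MV}

\subsection{Setting and the frozen equation}

\begin{assumption}\label{ass:MV}
Let $\cM\subset\cP_2(\RR^d)$ carry the metric $\cW_2$.
\begin{enumerate}[(i),itemsep=0pt]
\item The coefficients $b,\sigma$ are continuous on $\RR^d\times\cM$. They are Lipschitz in $x$, uniformly for $\mu$ in compact subsets of $\cM$.
\item Equation \eqref{eq:MVPDE} defines a semiflow $\mu_t=S_t\mu$ on $\cM$ with continuous orbits. If $Y_0\sim\mu$, the solution of \eqref{eq:MVSDE} has law $\mu_t$ at time $t$.
\item The measure $\mu^\infty\in\cM$ is a fixed point of $S_t$.
\end{enumerate}
\end{assumption}

Lipschitz continuity in $x$ is already part of the framework of \cite{GGH25,GGH26}. We ask for continuity of $\sigma$ itself, and not only of $\sigma\sigma^T$, because we compare solutions pathwise.

Let
\[
\cB=\{\mu\in\cM:\cW_2(S_t\mu,\mu^\infty)\to0\}.
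\]
For $\mu\in\cB$, the set $\{\mu_t:t\ge0\}\cup\{\mu^\infty\}$ is compact in $\cM$. From now on, $\varphi$, $Q_t$ and $\nu_\omega$ are the RDS, the semigroup and the statistical equilibrium of the frozen SDE \eqref{eq:frozen}.

Attraction and synchronisation for \eqref{eq:MV} refer to the maps $(y,\mu)\mapsto(Y_t,\mu_t)$. These form an RDS under the assumptions of \cite{GGH25}, but we never use their cocycle property. As in \cite{GGH26}, the points from which the lifted semigroup converges form the set
\[
\mathbf E_0=\big\{(y,\mu)\in\RR^d\times\cB:\ \Law(Y_t)\to\mu^\infty\text{ weakly}\big\}.
\]

\begin{lemma}[Freezing]\label{lem:freezing}
Let Assumption \ref{ass:MV} hold and let $\mu\in\cB$. Let $Y$ solve \eqref{eq:MVSDE} from a possibly random initial value, and suppose that $(\Law(Y_t))_{t\geq0}$ is tight. Then, for each $T>0$,
\[
Y_{s+T}-\varphi_T(\theta_s\omega)Y_s\longrightarrow0\qquad\text{in probability as }s\to\infty .
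\]
\end{lemma}

\begin{proof}
Let $\eps_t(x)=|b(x,\mu_t)-b(x,\mu^\infty)|+|\sigma(x,\mu_t)-\sigma(x,\mu^\infty)|$. Then $\eps_t(x)\le C(1+|x|)$, and $\eps_t\to0$ locally uniformly. Gr\"onwall's inequality gives
\[
\EE\big[|Y_{s+T}-\varphi_T(\theta_s\omega)Y_s|^2\,\big|\,Y_s=x\big]\le C_T\int_0^T\EE\big[\eps_{s+t}(\varphi_t(x))^2\big]\,\dd t .
\]
The fourth moments of $\varphi_t(x)$ are bounded for $t\le T$ and $|x|\le R$. So the right-hand side tends to $0$ uniformly in $|x|\le R$. Tightness completes the proof.
\end{proof}

\subsection{The attractor and its domain of attraction}

The following theorem extends \cite[Theorem 4.4]{GGH26}. It needs neither a rate nor compactness of the support, and it allows random initial values.

\begin{theorem}\label{thm:attractor}
Let Assumption \ref{ass:MV} hold and let $\mu\in\cB$. Let $Y$ solve \eqref{eq:MVSDE} from a possibly random initial value, and suppose that $\Law(Y_t)\to\mu^\infty$ weakly. Then
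\[
\dist\big(Y_t,\supp\nu_{\theta_t\omega}\big)\longrightarrow0\qquad\text{in probability}.
\]
In particular, the invariant random set $\supp\nu_\omega\times\{\mu^\infty\}$ attracts every point of $\mathbf E_0$.
\end{theorem}

\begin{proof}
Equip the space $\cP(\RR^d)$ of probability measures with the bounded Lipschitz metric $d_{\mathrm{BL}}$. Let $\Phi$ be bounded and $1$-Lipschitz on $\RR^d\times\cP(\RR^d)$. Put
\[
\nu^T_\omega=\varphi_T(\theta_{-T}\omega)\mu^\infty,\qquad
e_T=\EE\,d_{\mathrm{BL}}(\nu^T_\omega,\nu_\omega),\qquad
G_T(x)=\EE\,\Phi\big(\varphi_T(\omega)x,\varphi_T(\omega)\mu^\infty\big).
\]
By \eqref{eq:stateq}, $e_T\to0$. The function $G_T$ is bounded and continuous.

In $\EE\Phi(Y_{s+T},\nu_{\theta_{s+T}\omega})$, replace the measure by $\nu^T_{\theta_{s+T}\omega}=\varphi_T(\theta_s\omega)\mu^\infty$. This costs at most $e_T$. Next, use Lemma \ref{lem:freezing} to replace $Y_{s+T}$ by $\varphi_T(\theta_s\omega)Y_s$. Since $Y_s$ is independent of $\varphi_T(\theta_s\omega)$, the result is $\EE G_T(Y_s)$. Therefore
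\[
\limsup_{t\to\infty}\Big|\EE\Phi(Y_t,\nu_{\theta_t\omega})-\int G_T\,\dd\mu^\infty\Big|\le e_T .
\]
As $T\to\infty$,
\[
\int G_T\,\dd\mu^\infty=\EE\int\Phi(x,\nu^T_\omega)\,\nu^T_\omega(\dd x)\longrightarrow\EE\int\Phi(x,\nu_\omega)\,\nu_\omega(\dd x).
\]
So $(Y_t,\nu_{\theta_t\omega})$ converges in law to a pair $(x,\nu)$ for which $x\in\supp\nu$ almost surely.

For $\eps>0$, the set
\[
\big\{(x,\nu):\dist(x,\supp\nu)<\eps\big\}=\Big\{(x,\nu):\int(\eps-|x-x'|)_+\,\nu(\dd x')>0\Big\}
\]
is open and has full measure for the limit law. The Portmanteau theorem gives the convergence. Invariance holds because $\varphi_t(\omega)$ is a homeomorphism that maps $\nu_\omega$ to $\nu_{\theta_t\omega}$.
\end{proof}

\begin{proposition}[Characterisation of $\mathbf E_0$]\label{prop:E0}
Let Assumption \ref{ass:MV} hold.
\begin{enumerate}[\upshape(i),itemsep=0pt]
\item If $\sigma\sigma^T\succ0$ on $\RR^d\times\cM$, then $\mathbf E_0=\RR^d\times\cB$.
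\item Suppose instead that $Q_tf\to\int f\,\dd\mu^\infty$ locally uniformly for every bounded Lipschitz $f$. Then $(y,\mu)\in\mathbf E_0$ if and only if $\mu\in\cB$ and $(\Law(Y_t))_{t\ge0}$ is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mu\in\cB$. By compactness of the closed orbit, the coefficients $b(\cdot,\mu_t)$ and $\sigma(\cdot,\mu_t)$ satisfy the hypotheses of Lemma \ref{lem:memory}. The solution started from $\lambda=\mu$ has the laws $\mu_t$, which are tight. Taking $\lambda'=\delta_y$ gives $\|\Law(Y_t)-\mu_t\|_{\mathrm{TV}}\to0$.

(ii) Necessity is clear. For sufficiency, Lemma \ref{lem:freezing} gives
\[
\limsup_{t\to\infty}\Big|\EE f(Y_t)-\int f\,\dd\mu^\infty\Big|\le\sup_{s\ge0}\,\EE\Big|Q_Tf(Y_s)-\int f\,\dd\mu^\infty\Big| .
\]
By tightness and locally uniform convergence, the right-hand side tends to $0$ as $T\to\infty$.
\end{proof}

Hypothesis (H2) makes the family $(Q_tf)_{t\ge0}$ equicontinuous, so it implies the locally uniform convergence in (ii). Hypothesis (H4) implies tightness. Thus, under Assumption \ref{ass:MV}, part (ii) contains \cite[Proposition 4.5]{GGH26}.

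\begin{remark}\label{rem:tight}
For degenerate noise, tightness is not automatic. Let $d=1$, $\sigma=0$, $\cM=\{\delta_x:0\le x\le1\}$ and
\[
b(x,\mu)=-\frac{x^3}{1+x^4}+3\chi(x)\int\xi\,\mu(\dd\xi),
\]
where $\chi$ is Lipschitz, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then $\mu^\infty=\delta_0$ and $\cB=\cM$, and the frozen flow contracts every compact set to $0$. For $\mu=\delta_1$ we have $\mu_t=\delta_{x_t}$ with $x_t\ge(1+2t)^{-1/2}$. Hence $2(1+2t)^{1/2}$ is a subsolution of \eqref{eq:MVSDE}, and the solution from $y=2$ tends to infinity.
\end{remark}

\subsection{The transfer principle}

Consider the two-point McKean--Vlasov system
\begin{equation}\label{eq:twopoint}
\dd Y^i_t=b\big(Y^i_t,\Law(Y^i_t)\big)\,\dd t+\sigma\big(Y^i_t,\Law(Y^i_t)\big)\,\dd W_t,\qquad i=1,2,
\end{equation}
in which $\Law(Y^i_t)=S_t\Law(Y^i_0)$.

\begin{theorem}[Transfer principle]\label{thm:transfer}
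Under Assumption \ref{ass:MV}, the following are equivalent.
\begin{enumerate}[\upshape(a),itemsep=0pt]
\item There is a random point $a$ such that $\nu_\omega=\delta_{a(\omega)}$ almost surely.
\item For every $(Y^1_0,Y^2_0)$ with marginal laws in $\cB$, the solution of \eqref{eq:twopoint} satisfies
\[
\cW_2\big(\Law(Y^1_t,Y^2_t),\mu^\infty_\Delta\big)\longrightarrow0 .
\]
\end{enumerate}
When they hold, the set of points attracted by $\{(a(\omega),\mu^\infty)\}$ is exactly $\mathbf E_0$. If $\sigma\sigma^T\succ0$ on $\RR^d\times\cM$, they are also equivalent to each of the following.
\begin{enumerate}[\upshape(a),start=3,itemsep=0pt]
\item Conditional weak synchronisation occurs for \eqref{eq:MV} on $\RR^d\times\cB$.
\item Weak synchronisation occurs for the frozen SDE \eqref{eq:frozen}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Each $Y^i$ in (b) solves \eqref{eq:MVSDE} with $\mu=\Law(Y^i_0)\in\cB$, and its law is $S_t\mu$, which tends to $\mu^\infty$. So Theorem \ref{thm:attractor} applies, and $Y^i_t-a(\theta_t\omega)\to0$ in probability. As $a$ has law $\mu^\infty$, the joint law tends weakly to $\mu^\infty_\Delta$. The second moments converge because those of the marginals do. This proves (b).

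Assume (b), and start \eqref{eq:twopoint} from $\mu^\infty\otimes\mu^\infty$. The solution is the frozen two-point motion, whose law tends to $\mu^{(2)}$. Hence $\mu^{(2)}=\mu^\infty_\Delta$, and (a) follows from \eqref{eq:dirac}.

Under (a), every point of $\mathbf E_0$ is attracted by $\{(a(\omega),\mu^\infty)\}$, by Theorem \ref{thm:attractor}. Conversely, if $(y,\mu)$ is attracted, then $\mu\in\cB$ and $\Law(Y_t)\to\Law(a)=\mu^\infty$.

Finally, let $\sigma\sigma^T\succ0$. Then (a) implies (c) by Proposition \ref{prop:E0}(i). Restricting to $\mu=\mu^\infty$ shows that (c) implies (d). As noted in Section \ref{sec:prelim}, (d) implies $\mu^{(2)}=\mu^\infty_\Delta$, and hence (a).
\end{proof}

\subsection{Application: Ensemble Kalman sampler}

The mean-field ensemble Kalman sampler for the target $\dd\mu^\infty=Z^{-1}\e^{-V}\dd x$ is
\begin{subequations}\label{eq:EKS}
\begin{align}
\dd Y_t&=-C_t\nabla V(Y_t)\,\dd t+\sqrt{2C_t}\,\dd W_t,\qquad C_t=\Cov(\mu_t),\label{eq:EKSSDE}\\
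\partial_t\mu_t&=\nabla\cdot\big(C_t(\nabla\mu_t+\mu_t\nabla V)\big),\qquad\mu_0=\mu\in\cP_{2,+}(\RR^d).
\end{align}
\end{subequations}

\begin{assumption}\label{ass:V}
The potential $V\in C^2(\RR^d)$ has bounded Hessian, and $V(x)\ge2c|x|^2-C$ for some $c,C>0$.
\end{assumption}

\begin{proposition}\label{prop:EKSconv}
Under Assumption \ref{ass:V}, the system \eqref{eq:EKS} satisfies Assumption \ref{ass:MV} with $\cM=\cB=\cP_{2,+}(\RR^d)$.
\end{proposition}

\begin{proof}
Assumption \ref{ass:MV}(i) is clear. We prove global well-posedness and convergence.

\step{i} For a continuous positive definite curve $C_t$, solve \eqref{eq:EKSSDE} with $Y_0\sim\mu$. The map $\nabla V$ is Lipschitz, and so is the matrix square root near $\Cov(\mu)$. For two curves close to $\Cov(\mu)$ and $t\le T\le1$, Gr\"onwall's inequality gives
\[
\EE|Y_t-Y_0|^2\le Kt,\qquad\EE|Y_t-\tilde Y_t|^2\le Kt\sup_{[0,T]}|C-\tilde C|^2 .
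\]
For small $T$, the map $C\mapsto\Cov(\Law(Y_\cdot))$ is therefore a contraction of a small ball around the constant curve $\Cov(\mu)$. The time $T$ depends only on an upper bound for the second moment of $\mu$ and a lower bound for $\Cov(\mu)$. We obtain a unique maximal solution on an interval $[0,T_*)$, and $T_*=\infty$ if these two bounds persist.

\step{ii} Regard $C_t$ as given. The resulting linear evolution preserves $\mu^\infty$. For piecewise constant $C_t$ this is the invariance of the Gibbs measure, and the general case follows by approximation. In particular, $\mu^\infty$ is a fixed point of $S_t$.

Fix $s\in(0,T_*)$. Let $g$ be the law at time $s$ of the process without drift. It has a bounded density. By Girsanov's theorem, the relative entropy of $\mu_s$ with respect to $g$ is at most $\frac14\EE\int_0^s|C_t^{1/2}\nabla V(Y_t)|^2\dd t<\infty$. Since $V$ grows at most quadratically, the densities $f_t=\dd\mu_t/\dd\mu^\infty$ satisfy $\int f_s\log_+f_s\,\dd\mu^\infty<\infty$. The function $f\mapsto f\log_+(f/K)$ is convex, so Jensen's inequality gives
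\begin{equation}\label{eq:UI}
\sup_{s\le t<T_*}\int f_t\log_+(f_t/K)\,\dd\mu^\infty\le\int f_s\log_+(f_s/K)\,\dd\mu^\infty=:\eps(K),
\end{equation}
and $\eps(K)\to0$ as $K\to\infty$.

\step{iii} Let $|x|>R$ and $K=\e^{cR^2/2}$. Either $f_t(x)\le\e^{c|x|^2}$, or $c|x|^2\le\log f_t(x)\le2\log(f_t(x)/K)$. Hence, for $t\geq s$,
\[
\int_{|x|>R}|x|^2\,\dd\mu_t\le\int_{|x|>R}|x|^2\e^{c|x|^2}\,\dd\mu^\infty+\frac2c\,\eps\big(\e^{cR^2/2}\big).
\]
Thus the second moments are uniformly integrable.

Next, \eqref{eq:UI} gives $\mu_t(A)\le\e K\mu^\infty(A)+\eps(K)$ for all Borel sets $A$ and all $K$. The $\mu^\infty$-measure of a slab of width $2r$ tends to $0$ with $r$, uniformly in its position and direction. So there is $r>0$ such that every such slab has $\mu_t$-measure at most $1/2$ for all $t\in[s,T_*)$. It follows that $C_t\ge\frac12r^2I$ for these $t$.

Therefore $T_*=\infty$, and $C_t$ is bounded above and below on $[0,\infty)$. Lemma \ref{lem:memory} with $\lambda=\mu^\infty$ gives $\mu_t\to\mu^\infty$ in total variation. Uniform integrability upgrades this to convergence in $\cW_2$.
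\end{proof}

We also consider the realisation
\begin{equation}\label{eq:EKSframed}
\dd Y_t=-C_t\nabla V(Y_t)\,\dd t+\sqrt{2C_t}\;\Theta\big(KC_t^{-1/2}Y_t\big)\,\dd W_t,
\end{equation}
where $W$ has dimension $4d$. By L\'evy's characterisation, $\int\Theta\,\dd W$ is a $d$-dimensional Brownian motion. So the process $Y$ has the same law as in \eqref{eq:EKSSDE}, and the equation for $\mu_t$ is unchanged.

\begin{theorem}\label{thm:EKS}
Let $V$ satisfy Assumption \ref{ass:V}. Put $\Sigma=\Cov(\mu^\infty)$ and $\tilde V(x)=V(\Sigma^{1/2}x)$.
\begin{enumerate}[\upshape(i)]
\item The following are equivalent:
\begin{itemize}[itemsep=0pt]
\item conditional weak synchronisation of \eqref{eq:EKS} on $\RR^d\times\cP_{2,+}(\RR^d)$;
\item convergence of the two-point sampler to $\mu^\infty_\Delta$, from every initial law with marginals in $\cP_{2,+}(\RR^d)$;
\item weak synchronisation of the Langevin equation \eqref{eq:langevin} with potential $\tilde V$.
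\end{itemize}
\item These properties hold if $d=1$ or if $V$ is convex.
\item For every $d\ge2$, there is a smooth $V$ satisfying Assumption \ref{ass:V} for which they fail.
\item For every $V$ and $d$, the first two properties hold for the realisation \eqref{eq:EKSframed} whenever $K>d\sqrt{2L}$. Here $L>0$ is a Lipschitz constant of $\nabla\tilde V$ for the $\ell^1$-norm.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:EKSconv}, both realisations satisfy Assumption \ref{ass:MV} with $\cM=\cB=\cP_{2,+}(\RR^d)$. Both have $\sigma\sigma^T=2\Cov(\mu)\succ0$. In the variable $\Sigma^{-1/2}x$, their frozen equations are \eqref{eq:langevin} and \eqref{eq:framed}, with potential $\tilde V$. Thus (i) follows from Theorem \ref{thm:transfer}. Parts (ii) and (iv) follow from that theorem and Proposition \ref{prop:positive}.

For (iii), take the potential on $\RR^d$ from Theorem \ref{thm:chaos}. It satisfies Assumption \ref{ass:V}. Its product form and its symmetry under rotation by $\pi/2$ give $\Sigma=\operatorname{diag}(\varsigma^2,\varsigma^2,1,\dots,1)$ for some $\varsigma>0$. The first two coordinates of the frozen equation therefore solve the planar equation of Theorem \ref{thm:chaos}, run at speed $\varsigma^2$. By part (ii) of that theorem, the frozen equation does not synchronise.
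\end{proof}

\begin{remark}
The Gaussian case \cite[Theorem 4.11]{GGH26} is contained in part (ii). We do not have an explicit description of the non-convex potentials for which \eqref{eq:langevin} synchronises when $d\ge2$. Theorem \ref{thm:chaos} shows that smoothness and uniform convexity at infinity are not enough.
\end{remark}

\end{document}
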